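# The strong no loop theorem from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa, Liu and Paquette proved the strong no loop conjecture for a class of artin algebras that includes all finite dimensional algebras over an algebraically closed field. We give a short proof of their theorem, and of the commutator theorem behind it, valid for every artinian ring. The key is that a nilpotent element $a\in\Lambda$ becomes a single commutator in the endomorphism ring of $\Lambda\oplus a\Lambda\oplus a^2\Lambda\oplus\cdots$. For the algebraically closed case we also give an independent one-paragraph proof that uses only traces of linear maps.

## 1. Introduction

Throughout, $\Lambda$ is a left and right artinian ring, for example an artin algebra, and $J$ is its Jacobson radical. Modules are finitely generated, and are right modules unless stated otherwise. For an idempotent $e$, put $S_e=e\Lambda/eJ$. A primitive idempotent $e$ is *basic* if $e\Lambda$ is not isomorphic to a direct summand of $(1-e)\Lambda$. A *trace* on $\Lambda$ is an additive map $\tau$ from $\Lambda$ to an abelian group such that $\tau(xy)=\tau(yx)$ for all $x,y$.

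**Theorem.** *Let $e\in\Lambda$ be an idempotent such that $S_e$ has finite projective dimension or finite injective dimension.*

*(a) Every trace on $\Lambda$ that vanishes on $\Lambda(1-e)\Lambda$ vanishes on $J$.*

*(b) If $e$ is a basic primitive idempotent and $e\Lambda e/eJ^2e$ is commutative, then $\operatorname{Ext}^1_\Lambda(S_e,S_e)=0$.*

For artin algebras this is due to Igusa, Liu and Paquette [6]. Part (b) is their Theorem 2.1. Their Theorem 1.5 says that the radical of $\Lambda_e=\Lambda/\Lambda(1-e)\Lambda$ lies in $[\Lambda_e,\Lambda_e]$. This is part (a) for the canonical trace $\Lambda\to\Lambda_e/[\Lambda_e,\Lambda_e]$, since $J$ maps onto the radical of $\Lambda_e$. Their Theorems 2.2 and 2.3 are deduced in Section 3. Like [6], we make no claim about (b) without the commutativity hypothesis.

### Previous proofs

Lenzing [8] extended the Hattori–Stallings trace [4, 9] to modules with finite projective resolutions and obtained (a) for $e=1$. Igusa [5] derived from this the no loop conjecture for elementary algebras, that is, finite dimensional algebras whose simple modules are one dimensional.

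The proof in [6] constructs a localized trace on endomorphisms of non-projective modules. It shows that this trace is independent of the lifting and of the resolution. It then proves additivity on short exact sequences, using the horseshoe lemma for morphisms, and applies additivity along the filtration of $\Lambda$ by the right ideals $a^i\Lambda$.

Han [3] gave two further proofs, both for elementary algebras and primitive $e$. The first uses a character on a $K_1$-group of the perfect derived category. The second [3, §4] is the simplest earlier proof that I know. It has three steps:

1. The projective dimension of the left simple module at $e$ equals that of $\Lambda_e$ over $\Lambda\otimes_k\Lambda_e^{\mathrm{op}}$.
2. Elements of $J$ have Hattori–Stallings trace zero on projective bimodules, by additivity along the radical filtration.
3. This vanishing passes to $\Lambda_e$, by additivity along a bimodule resolution.

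### What is new

The contribution is the proof. Identity (1) below replaces all the additivity arguments, and we lift it once to one fixed resolution. No trace of a non-projective module is defined, so there is no independence of choices to check. There is also no horseshoe lemma, induction along a filtration, bimodule resolution or derived category. Unlike Han's proofs, the argument needs no ground field, and it gives the results of [6] at full strength.

Besides standard facts on artinian rings and minimal projective resolutions [1, 2], the only input is the comparison theorem [10, Theorem 2.2.6]:

> An endomorphism of a module lifts to a chain endomorphism of any projective resolution of it, and any two lifts are chain homotopic.

Section 4 gives a second new proof for the algebraically closed case. It uses no radical, idempotents, nilpotence or minimal resolutions once the simple module is one dimensional.

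Several ideas are inherited. The use of the ideals $a^i\Lambda$ and of traces along a resolution goes back to Lenzing. From [6] come the observation that high terms of minimal resolutions vanish modulo $\Lambda(1-e)\Lambda$, and the passage from (a) to (b). The cancellation of the homotopy terms is the standard one, also used in [3, 6]. Identity (1) packages the familiar device of factoring a nilpotent map through its successive images, as in [7]. Everything needed is proved below.

## 2. Proof of the theorem

**Proof of (a).** Let $\tau$ be a trace vanishing on $\Lambda(1-e)\Lambda$, and let $a\in J$. Suppose first that $S_e$ has finite injective dimension.

*The commutator.* Since $a$ is nilpotent, the module
$$M=\Lambda\oplus a\Lambda\oplus a^2\Lambda\oplus\cdots$$
is finitely generated. Its endomorphisms
$$u(x_0,x_1,\dots)=(0,ax_0,ax_1,\dots),\qquad v(x_0,x_1,\dots)=(x_1,x_2,\dots)$$
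satisfy
$$(vu-uv)(x_0,x_1,\dots)=(ax_0,0,0,\dots).\tag{1}$$

*Lifting it.* Let $(P,d)$ be the direct sum of minimal projective resolutions of the modules $a^i\Lambda$, where $\Lambda$ is resolved by itself. Lift $u,v$ to chain maps $U,V\colon P\to P$. Let $A\colon P\to P$ be left multiplication by $a$ on the summand $\Lambda$ in degree $0$, and zero on the other resolutions. By (1), the chain maps $A$ and $VU-UV$ lift the same endomorphism of $M$. Hence there are maps $h_i\colon P_i\to P_{i+1}$ with
$$A=VU-UV+dh+hd.\tag{2}$$

*Taking traces.* Write $e$ and $1-e$ as sums of orthogonal primitive idempotents. Fix a decomposition of each $P_i$ as a finite direct sum of modules $f\Lambda$, with $f$ among these idempotents, except that the summand $\Lambda$ of $P_0$ is kept whole. Since $\operatorname{Hom}_\Lambda(f\Lambda,g\Lambda)=g\Lambda f$, maps between the $P_i$ are now matrices over $\Lambda$. For a square matrix $X$ put $\tau(X)=\sum_j\tau(X_{jj})$. Whenever both products are defined,
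$$\tau(XY)=\sum_{j,l}\tau(X_{jl}Y_{lj})=\tau(YX).$$
Put $t_i=\tau(d_{i+1}h_i)=\tau(h_id_{i+1})$. Apply $\tau$ to (2) in each degree. The commutator contributes zero, so
$$\tau(a)=t_0,\qquad 0=t_i+t_{i-1}\quad(i\ge1).$$
Thus $\tau(a)=(-1)^mt_m$ for every $m$.

For large $m$, minimality gives $\operatorname{Hom}_\Lambda(P_m,S_e)=\operatorname{Ext}^m_\Lambda(M,S_e)=0$. So no summand $f\Lambda$ of $P_m$ has $f\in e\Lambda e$. All entries of the endomorphism $d_{m+1}h_m$ of $P_m$ therefore lie in $(1-e)\Lambda(1-e)$. Hence $t_m=0$, and $\tau(a)=0$.

If instead $S_e$ has finite projective dimension, run the same argument over $\Lambda^{\mathrm{op}}$, that is, with the left module $M=\bigoplus_i\Lambda a^i$. For large $m$, minimality now gives $S_e\otimes_\Lambda P_m=\operatorname{Tor}_m^\Lambda(S_e,M)=0$. As $S_e\otimes_\Lambda\Lambda f=S_ef$, no summand $\Lambda f$ of $P_m$ has $f\in e\Lambda e$. Again $t_m=0$. ∎

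**Proof of (b).** Since $e$ is basic, the semisimple modules $S_e$ and $S_{1-e}$ have no common simple summand. So $e\Lambda(1-e)$ and $(1-e)\Lambda e$ lie in $J$, and
$$exye-(exe)(eye)=ex(1-e)\cdot(1-e)ye\in eJ^2e\qquad(x,y\in\Lambda).$$
Thus $\tau(x)=exe+eJ^2e$ defines a ring homomorphism $\Lambda\to e\Lambda e/eJ^2e$ that kills $1-e$. Its target is commutative, so it is a trace. By (a), $eJe=eJ^2e$. The semisimple module $eJ/eJ^2$ is therefore killed by $e$ and has no summand $S_e$. Hence
$$\operatorname{Ext}^1_\Lambda(S_e,S_e)\cong\operatorname{Hom}_\Lambda(eJ/eJ^2,S_e)=0.\qquad∎$$

## 3. Consequences

The first corollary contains [6, Theorem 2.2] and the strong no loop conjecture over algebraically closed fields.

**Corollary 1.** *Let $\Lambda$ be a finite dimensional algebra over a field $k$. Let $S$ be a simple module with $\operatorname{End}_\Lambda(S)=k$, which is automatic if $\dim_kS=1$ or if $k$ is algebraically closed. If $S$ has finite projective or injective dimension, then $\operatorname{Ext}^1_\Lambda(S,S)=0$.*

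*Proof.* The statement is Morita invariant, so we may assume that $\Lambda$ is basic and $S=S_e$. Then $e\Lambda e=ke\oplus eJe$ and $(eJe)^2\subseteq eJ^2e$. So $e\Lambda e/eJ^2e$ is commutative, and (b) applies. ∎

Now let $\Lambda=kQ/I$, with $Q$ a finite quiver and $I$ an admissible ideal. A *minimal relation* is a nonzero linear combination of parallel paths that lies in $I$ and has no nonempty proper subsum in $I$. An oriented cycle is *cyclically free* if none of its cyclic permutations occurs in a minimal relation. The next corollary is [6, Theorem 2.3].

**Corollary 2.** *Let $\sigma$ be a cyclically free oriented cycle, and let $e$ be the sum of the idempotents of the distinct vertices on $\sigma$. Then $S_e$ has infinite projective dimension and infinite injective dimension.*

*Proof.* Let $\tau\colon kQ\to k$ be the linear map that sends the cyclic permutations of $\sigma$ to $1$ and all other paths to $0$. For paths $p,q$, the product $pq$ is a cyclic permutation of $\sigma$ exactly when $qp$ is. So $\tau$ is a trace. Every element of $I$ is a sum of minimal relations, so $\tau(I)=0$. Also, $\tau$ kills every path through a vertex not on $\sigma$. Thus $\tau$ induces a trace on $\Lambda$ that vanishes on $\Lambda(1-e)\Lambda$ and takes the value $1$ on $\sigma+I\in J$. Now apply (a). ∎

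## 4. A proof of Corollary 1 by linear algebra

This section is independent of Sections 2 and 3. Let $\Lambda$ be a finite dimensional $k$-algebra. We use left modules here, and write $a_X$ for the action of $a\in\Lambda$ on $X$.

Recall the matrix description of extensions. After a choice of vector space splitting, the action on an extension $0\to Y\to E\to X\to0$ has the form
$$a_E=\begin{pmatrix}a_Y&\delta(a)\\0&a_X\end{pmatrix}.$$
A linear map $\delta\colon\Lambda\to\operatorname{Hom}_k(X,Y)$ arises in this way exactly when it is a *derivation*, meaning that $\delta(ab)=a_Y\delta(b)+\delta(a)b_X$. The extension splits exactly when there is a linear map $g\colon X\to Y$ with $\delta(a)=a_Yg-ga_X$ for all $a$. In particular, such a $g$ exists whenever $X$ is projective.

**Proposition.** *If $X$ has finite projective dimension, then every derivation $\delta\colon\Lambda\to\operatorname{End}_k(X)$ satisfies $\operatorname{tr}\delta(a)=0$ for all $a\in\Lambda$.*

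*Proof.* Induct on $\operatorname{pd}X$, starting with $X=0$, to which we give dimension $-1$. Choose a surjection $\pi\colon P\to X$ with $P$ projective and with kernel $N$ of smaller projective dimension than $X$. The map $a\mapsto\delta(a)\pi$ is a derivation into $\operatorname{Hom}_k(P,X)$. So $\delta(a)\pi=a_Xg-ga_P$ for some linear $g\colon P\to X$. Write $g=\pi h$ with $h\in\operatorname{End}_k(P)$. Then
$$\delta(a)\,\pi=\pi\,(a_Ph-ha_P).$$
So the commutator $a_Ph-ha_P$ preserves $N$ and induces $\delta(a)$ on $X$. Its restrictions $\delta'(a)$ to $N$ form a derivation $\Lambda\to\operatorname{End}_k(N)$, and $\operatorname{tr}\delta'(a)=0$ by induction. Hence
$$\operatorname{tr}\delta(a)=\operatorname{tr}(a_Ph-ha_P)-\operatorname{tr}\delta'(a)=0.\qquad∎$$

*Second proof of Corollary 1.* Passing to the basic algebra, we may assume that $\dim_kS=1$. Using the opposite algebra or the duality $\operatorname{Hom}_k(-,k)$, we may assume that $S$ is a left module of finite projective dimension. A $1\times1$ matrix equals its trace, so by the Proposition every derivation $\Lambda\to\operatorname{End}_k(S)$ is zero. Hence every self-extension of $S$ splits. ∎

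The change of sign of a trace from one syzygy to the next also occurs in [3, Proposition 3], for bimodule syzygies of $\Lambda_e$. Here it takes place on the given resolution of $S$, and the trace on each projective vanishes because the operator is a commutator. This removes steps 1 and 2 of Han's proof.
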